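# Resource monotones from the relative modular Hamiltonian for non-commuting states

Claude

*Autonomous unpublished manuscript*

**Abstract.** The shifted moments of the relative modular Hamiltonian are known to be resource monotones for states that commute with the reference state $\sigma$. We remove this assumption. For covariant channels, which include thermal operations, the monotone built from the relative entropy and its variance survives with an unchanged shift. For general $\sigma$-preserving channels it does not: there are four-level counterexamples at every order $n\ge2$. A larger shift restores monotonicity. In dimension $d$, the optimal worst-case shift for the $n$th moment is $n+\ln(d^2/s_{\min})+O(1)$, with an error bounded uniformly in all parameters, whereas $n-1+\ln(1/s_{\min})$ suffices for commuting states. As applications we bound the entropy production of coherent states and find the sharp quantum form of the third-order inequality.

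## 1 Introduction

The relative entropy $S(\rho\|\sigma)=\mathrm{Tr}[\rho(\ln\rho-\ln\sigma)]$ is the mean of the relative modular Hamiltonian, and no channel increases it. The second cumulant,
$$C(\rho\|\sigma)=\mathrm{Tr}[\rho(\ln\rho-\ln\sigma)^2]-S(\rho\|\sigma)^2,\tag{1.1}$$
governs the second-order asymptotics of hypothesis testing [3], but is not monotone [4]. Boes, Ng and Wilming [2] found that
$$M^{(2)}_b(\rho\|\sigma)=C(\rho\|\sigma)+[b-S(\rho\|\sigma)]^2\tag{1.2}$$
cannot decrease when $b\ge1-\ln s_{\min}$, where $s_{\min}$ is the smallest eigenvalue of $\sigma$.

Arias, de Boer, Di Giulio, Keski-Vakkuri and Tonni [1] extended this to a sequence of shifted moments $M_b^{(n)}$, monotone for
$$b\ge n-1-\ln s_{\min}.\tag{1.3}$$
Both works require the initial pair and the final pair of states to commute, which in thermodynamics excludes all coherence between energy levels. The non-commuting case is posed as an open problem in [1].

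The available quantum data processing inequalities do not settle it. Petz's theorem [5] would require $x(b-\ln x)^n$ to be operator concave, which is false for $n\ge2$. Hockey-stick divergences [6] accept any convex function, but they replace (1.1) by a different variance, which is bounded above by (1.1) [7].

In this work we keep the standard variance and prove the following.

1. For covariant channels, (1.2) is monotone on all states with the shift of [2]. All higher moments are monotone for $b\ge n+3-\ln s_{\min}$ (Theorem 1).
2. For all $\sigma$-preserving channels in dimension $d$, every $M_b^{(n)}$ is monotone for
$$b\ge n+4+\ln(d^2/s_{\min}).\tag{1.4}$$
Channels with an arbitrary output system are also covered (Theorem 2).
3. The condition (1.3) is insufficient already for $d=4$, and (1.4) is optimal up to an absolute additive constant (Theorem 3).

The method is to regard the entropy production as the total mass of a positive distribution. All the moments are averages over this distribution, and the required shift is fixed by its tail.

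This paper is organized as follows. Sec. 2 gives the definitions, Sec. 3 the three theorems, and Sec. 4 the applications. Sec. 5 lists open questions. The scalar estimates are proved in Appendix A.

## 2 Some concepts for relative quantifiers

All systems are finite dimensional. Let $\rho=\sum_ir_i|i\rangle\langle i|$ and $\sigma=\sum_js_jP_j$, where the $s_j>0$ are distinct. Following [8], let $\lambda$ take the value $r_i/s_j$ with probability $r_i\langle i|P_j|i\rangle$, and write $\langle\cdot\rangle$ for the average. Then $\langle\lambda^\theta\rangle=\mathrm{Tr}[\rho^{1+\theta}\sigma^{-\theta}]$. We define
$$M_b^{(n)}(\rho\|\sigma)=\big\langle(b-\ln\lambda)^n\big\rangle .\tag{2.1}$$
These are the quantities obtained by applying the Petz–Rényi generating function of [1] to arbitrary pairs, with $b=b_n-\ln x$ in the notation used there. For $n=1$ we get $b-S(\rho\|\sigma)$, and for $n=2$ we get (1.2).

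A *transition* consists of a channel $\mathcal E(X)=\sum_aK_aXK_a^\dagger$ from dimension $d$ to dimension $d'$ and states $\rho,\sigma$. We set $\rho'=\mathcal E(\rho)$ and $\sigma'=\mathcal E(\sigma)$, and assume that $\sigma,\sigma'$ have full rank. Primes always refer to the output. We write
$$\Delta S=S(\rho\|\sigma)-S(\rho'\|\sigma'),\qquad \Delta M_n(b)=M_b^{(n)}(\rho'\|\sigma')-M_b^{(n)}(\rho\|\sigma).$$
Monotonicity means $\Delta M_n(b)\ge0$. Note that $\Delta M_1=\Delta S$.

The channel is *covariant* if $\mathcal E(\sigma^{iu}X\sigma^{-iu})=\sigma'^{\,iu}\mathcal E(X)\sigma'^{-iu}$ for all real $u$. Its Choi matrix then commutes with $\sigma'\otimes(\sigma^T)^{-1}$. Diagonalizing the two together gives Kraus operators with
$$K_a\sigma=\kappa_a\sigma'K_a,\qquad\kappa_a>0.\tag{2.2}$$
Thermal operations are covariant, with $\sigma=\sigma'$ the Gibbs state [9]. General Gibbs-preserving channels need not be [10].

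Below, $\|\cdot\|$ is the Hilbert–Schmidt norm.

## 3 Resource monotones for non-commuting states

### 3.1 A distribution for the entropy production

For $t>0$ define
$$w(t)=\Big\langle\frac1{\lambda+t}\Big\rangle'-\Big\langle\frac1{\lambda+t}\Big\rangle,\qquad Z_t=\sum_j\frac{\rho}{\rho+ts_j}\,P_j,\tag{3.1}$$
and for real $z$ let $\varphi_n(z)=\pi^{-1}\mathrm{Im}(z+i\pi)^n$. Thus $\varphi_1=1$, $\varphi_2=2z$, $\varphi_3=3z^2-\pi^2$, and
$$\sum_n\varphi_n(z)\frac{\theta^n}{n!}=e^{\theta z}\,\frac{\sin\pi\theta}{\pi}.\tag{3.2}$$
The first lemma is the standard resolvent proof of data processing [5, 11], with the remainder kept explicit.

**Lemma 1.** *For every transition,*
$$\Delta M_n(b)=\int_0^\infty\varphi_n(b-\ln t)\,w(t)\,dt,\tag{3.3}$$
$$t\,w(t)=\min_Y\sum_a\Big(\|\rho^{1/2}(K_a^\dagger Y-Z_tK_a^\dagger)\|^2+t\,\|(YK_a-K_aZ_t)\sigma^{1/2}\|^2\Big),\tag{3.4}$$
*and the minimum is attained at $Y=Z'_t$.*

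*Proof.* For $0<\theta<1$ we have $\int_0^\infty t^{-\theta}(\lambda+t)^{-1}dt=\pi\lambda^{-\theta}/\sin\pi\theta$. Hence
$$\big\langle e^{\theta(b-\ln\lambda)}\big\rangle'-\big\langle e^{\theta(b-\ln\lambda)}\big\rangle=\frac{\sin\pi\theta}{\pi}\int_0^\infty e^{\theta(b-\ln t)}w(t)\,dt.$$
The function $w$ is bounded and $O(t^{-2})$, so both sides are analytic for $|\theta|<1$. Comparing Taylor coefficients gives (3.3).

Next, $\rho Z_t+tZ_t\sigma=\rho$ and $\mathrm{Tr}\,\rho Z_t=1-t\langle(\lambda+t)^{-1}\rangle$. Expanding the squares with the first relation and $\sum_aK_a^\dagger K_a=\mathbb 1$, the sum in (3.4) becomes
$$\mathrm{Tr}\,\rho Z_t-2\,\mathrm{Re}\,\mathrm{Tr}\,\rho'Y^\dagger+\mathrm{Tr}[(\rho'Y+tY\sigma')Y^\dagger].$$
This is minimal when $\rho'Y+tY\sigma'=\rho'$, that is, at $Y=Z'_t$. The minimum is $\mathrm{Tr}\,\rho Z_t-\mathrm{Tr}\,\rho'Z'_t=tw(t)$. ∎

So $w\ge0$ and $\int w=\Delta S$. If $\Delta S=0$, every $\Delta M_n$ vanishes. Otherwise let $\mathsf T$ be a random variable with density $w/\Delta S$, so that
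$$\Delta M_n(b)=\Delta S\;\mathbb E\,\varphi_n(b-\ln\mathsf T).\tag{3.5}$$
A tail bound on $\mathsf T$ therefore yields a whole sequence of monotones.

**Lemma 2.** *Suppose that $\mathbb P(\mathsf T>v)\le\Lambda/v$ for all $v>0$. Then $\Delta M_2(b)\ge0$ for $b\ge1+\ln\Lambda$, and $\Delta M_n(b)\ge0$ for all $n\ge 2$ and $b\ge n+2+\ln\Lambda$.*

The proof is in Appendix A.1.

### 3.2 Covariant channels

Kraus operators of the type (2.2) were used in [12] to reduce the monotonicity of relative entropy to scalar convexity. Here we use them to control the entire tail of $\mathsf T$.

**Theorem 1.** *Let $\mathcal E$ be covariant, let $\rho$ be arbitrary, and put $s=\min(s_{\min},s'_{\min})$. Then*
$$\mathbb P(s\mathsf T>v)\le\Psi(v)\equiv\frac{1+2v}{(1+v)^2}.\tag{3.6}$$
*Consequently $\Delta M_2(b)\ge0$ for $b\ge1-\ln s$, and $\Delta M_n(b)\ge0$ for $b\ge n+3-\ln s$.*

*Proof.* Fix one Kraus operator $K$, with $K\sigma=\kappa\sigma'K$. Put $h_\tau(x)=x/(x+\tau)$ and
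$$W_\tau=h_\tau(\kappa\rho')K-Kh_\tau(\rho).$$
Since $K$ intertwines the spectral projections of $\sigma$ and $\kappa\sigma'$,
$$(Z'_tK-KZ_t)P_j=W_{ts_j}P_j,\qquad(K^\dagger Z'_t-Z_tK^\dagger)P'_j=W^\dagger_{t\kappa s'_j}P'_j.$$
Insert this in (3.4) and change variables to $\tau$ in each eigenspace. The contribution of $K$ to $\int_{v/s}^\infty w\,dt$ is
$$I(v)=\int_0^\infty\Big(\frac1\tau\|\Pi'_\tau W_\tau\rho^{1/2}\|^2+\|W_\tau\Pi_\tau\|^2\Big)d\tau .\tag{3.7}$$
Here $\Pi_\tau$ and $\Pi'_\tau$ are the spectral projections of $\sigma$ and $\kappa\sigma'$ on $(0,\tau s/v)$. They satisfy $K\Pi_\tau=\Pi'_\tau K$. It suffices to show that $I(v)\le\Psi(v)I(0)$, where in $I(0)$ both projections are the identity.

Let $\widetilde\sum$ denote the sum over eigenvectors $|i\rangle$ of $\rho$ and $|i'\rangle$ of $\rho'$ with weight $|\langle i'|K|i\rangle|^2$. Put $x=\kappa r'_{i'}\le\kappa$ and $y=r_i\le1$. Taylor's formula for $u\mapsto\tau/(u+\tau)$ gives
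$$\frac{y+\tau}\tau\,[h_\tau(x)-h_\tau(y)]^2=\int_{[x,y]}|u-y|\,k_\tau(u)\,du,\qquad k_\tau(u)=\frac{2\tau}{(u+\tau)^3},\tag{3.8}$$
where $[x,y]$ is the interval between $x$ and $y$ in either order. Without the projections, the integrand of (3.7) is $\widetilde\sum$ applied to (3.8). Also $\int_{uv}^\infty k_\tau(u)\,d\tau=\Psi(v)/u$. In particular,
$$I(0)=\widetilde\sum\int_{[x,y]}|u-y|\,\frac{du}u .$$

Let $\kappa_-=\min(1,\kappa)$ and $\kappa_+=\max(1,\kappa)$. We have $\Pi_\tau=0$ for $\tau\le v$, and $\Pi'_\tau=0$ for $\tau\le\kappa v$. So the integrand of (3.7) vanishes for $\tau\le\kappa_-v$. For $\tau>\kappa_+v$ we simply drop the projections. In the remaining range $\kappa_-v<\tau\le\kappa_+v$, we claim that the integrand is at most
$$\widetilde\sum\int_{[x,y]\cap[0,\kappa_-]}|u-y|\,k_\tau(u)\,du.\tag{3.9}$$

- If $\kappa>1$, then $\Pi'_\tau=0$ and hence $K\Pi_\tau=0$. Only the second term of (3.7) is present, and it is unchanged when $\kappa\rho'$ is replaced by $\min(\kappa\rho',1)$ in $W_\tau$. Dropping $\Pi_\tau$ and using (3.8) with $\min(x,1)$ in place of $x$ gives (3.9).
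- If $\kappa<1$, then $\Pi_\tau=0$ and hence $\Pi'_\tau K=0$. Only the first term is present, and it is unchanged when $\rho$ is replaced by $\min(\rho,\kappa)$ in $W_\tau$. Drop $\Pi'_\tau$. Terms with $y\le\kappa$ are bounded by (3.8). For $y>\kappa$,
$$\frac y\tau[h_\tau(x)-h_\tau(\kappa)]^2\le\frac y\kappa\int_x^\kappa(\kappa-u)k_\tau(u)\,du\le\int_x^\kappa(y-u)k_\tau(u)\,du.$$

Thus a point $u\le\kappa_-$ contributes only for $\tau>\kappa_-v$, and a point $\kappa_-<u\le\kappa_+$ only for $\tau>\kappa_+v$. In both cases $\tau>uv$. Integrating over $\tau$ gives $I(v)\le\Psi(v)I(0)$, which proves (3.6).

The distribution with tail $\Psi$ has density $2v/(1+v)^3$ and logarithmic mean $1$. Hence $\mathbb E\ln\mathsf T\le1-\ln s$, which is the claim for $n=2$. For general $n$, use $\Psi(v)\le2/v$ in Lemma 2. ∎

### 3.3 General channels

Without covariance, terms with different poles can cancel in (3.4) and move the mass of $w$ to large $t$. The next lemma limits this effect. It is a Nikolskii-type inequality for rational functions (see [13] for the general theory), and is proved in Appendix A.2.

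**Lemma 3.** *Let $D(t)=\sum_kc_k/(t+\lambda_k)$ with $c_k\in\mathbb C$, $\lambda_k>0$ and $\sum_k\sqrt{\lambda_k}\le B$. For every non-increasing $\chi\ge0$ and every $v>0$,*
$$\int_v^\infty\chi|D|^2dt\le\frac{16B^2}{\pi^2v}\int_0^\infty\chi|D|^2dt.$$

Define $A(\sigma)=\sum_js_j^{-1/2}$, where the sum runs over distinct eigenvalues.

**Theorem 2.** *For every transition, the conclusions of Lemma 2 hold with $\Lambda=16B^2/\pi^2$, where $B$ is either of*
$$B_1=\max\Big\{A(\sigma)+\sqrt{d'/s'_{\min}},\;A(\sigma')+\sqrt{d/s_{\min}}\Big\},\qquad B_2=\sqrt d\,A(\sigma).$$
*In particular, one may take $\Lambda=5d^2/s_{\min}$ if $\sigma'=\sigma$, and $\Lambda=2d^3/s_{\min}$ for any output system.*

*Proof.* It suffices to write $w$ as a sum of terms $\chi|D|^2$ to which Lemma 3 applies.

For $B_1$, take $Y=Z'_t$ in (3.4). Expand the first norm in matrix elements between an eigenvector $|i\rangle$ of $\rho$ and an eigenvector $|\phi\rangle$ of $\sigma'$, with eigenvalue $s'_l$. We have
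$$\langle i|Z_t=\sum_j\frac{r_i}{r_i+ts_j}\langle i|P_j,\qquad Z'_t|\phi\rangle=\frac{\rho'}{\rho'+ts'_l}|\phi\rangle .$$
So $D(t)=\langle i|K_a^\dagger Z'_t-Z_tK_a^\dagger|\phi\rangle$ has poles only at the nonzero points among $-r_i/s_j$ (with $j$ varying) and $-r'_k/s'_l$ (with $k$ varying). The sum of the square roots of their moduli is at most
$$A(\sigma)+\frac{\mathrm{Tr}\sqrt{\rho'}}{\sqrt{s'_l}}\le B_1.$$
The corresponding term of $w$ has $\chi=r_i/t$. The second norm is treated in the same way, between eigenvectors of $\rho'$ and $\sigma$, and there $\chi$ is constant.

For $B_2$, write the sum in (3.4) as $\|\alpha Y-\alpha_0Z_t\|^2+t\|\gamma Y-\gamma_0Z_t\|^2$, with linear maps independent of $t$. Here $\|\alpha Y\|^2=\mathrm{Tr}\,Y^\dagger\rho'Y$ and $\|\gamma Y\|^2=\mathrm{Tr}\,Y\sigma'Y^\dagger$. The matrix units $Y_\nu$ from an eigenbasis of $\sigma'$ to an eigenbasis of $\rho'$ are orthogonal for both forms. Call their squared norms $r'_\nu$ and $s'_\nu$. Decompose orthogonally
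$$\alpha_0Z=\sum_\nu\ell_\nu(Z)\,\alpha Y_\nu+\alpha_\perp Z,\qquad\gamma_0Z=\sum_\nu\tilde\ell_\nu(Z)\,\gamma Y_\nu+\gamma_\perp Z.$$
Minimizing over each coefficient of $Y$ separately gives
$$w(t)=\frac1t\|\alpha_\perp Z_t\|^2+\|\gamma_\perp Z_t\|^2+\sum_\nu\frac{r'_\nu s'_\nu}{r'_\nu+ts'_\nu}\,\big|(\ell_\nu-\tilde\ell_\nu)(Z_t)\big|^2 .$$
All the weights are non-increasing in $t$. Every linear functional of $Z_t$ has its poles among the points $-r_i/s_j$, and $\sum_{i,j}\sqrt{r_i/s_j}\le B_2$.

The last statement follows from $A(\sigma)\le d/\sqrt{s_{\min}}$ and $\frac{16}{\pi^2}(1+d^{-1/2})^2<5$ for $d\ge2$. ∎

Since $\ln5<2$, this proves (1.4).

### 3.4 Transitions between pure states and optimality of the shift

We now construct channels with a prescribed $w$. The linear map below comes from the theory of matrix monotone functions and interpolation of Hilbert spaces [14]. See also [15] for divided differences weighted by squared polynomials.

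**Lemma 4.** *Let $s_1<\dots<s_{2m}$ be eigenvalues of $\sigma$, and let $R\neq0$ be a real polynomial of degree less than $m$. There is a $\sigma$-preserving transition between two pure states with*
$$w(t)\propto\frac{R(t)^2}{\prod_{j=1}^{2m}(1+ts_j)},$$
*with a positive constant of proportionality.*

*Proof.* Choose unit eigenvectors $|j\rangle$ and let $p(z)=\prod_j(z-s_j)$. Then $p'(s_j)$ has sign $(-1)^j$. For a complex polynomial $Q$ of degree less than $m$, put
$$u_Q=\sum_{j\text{ odd}}\frac{Q(s_j)}{\sqrt{|p'(s_j)|}}|j\rangle,\qquad v_Q=\sum_{j\text{ even}}\frac{Q(s_j)}{\sqrt{|p'(s_j)|}}|j\rangle .$$
If $\deg g<2m$, then $\sum_jg(s_j)/p'(s_j)$ is the coefficient of $z^{2m-1}$ in $g$. Taking $g=|Q|^2$ and $g=z|Q|^2$ on the real line gives
$$\|v_Q\|=\|u_Q\|,\qquad\langle v_Q|\sigma|v_Q\rangle\ge\langle u_Q|\sigma|u_Q\rangle.$$
So $K:u_Q\mapsto v_Q$ is a unitary from the span of the odd vectors to the span of the even ones. Extended by zero, it satisfies $K\sigma K^\dagger\le\sigma$. Therefore
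$$\mathcal E(X)=KXK^\dagger+\mathrm{Tr}[(\mathbb 1-K^\dagger K)X]\;\frac{\sigma-K\sigma K^\dagger}{1-\mathrm{Tr}\,K\sigma K^\dagger}$$
is a channel. It fixes $\sigma$ and maps the pure state along $u_Q$ to the pure state along $v_Q$.

For a pure state $\psi$, the variable $\lambda$ equals $1/s_j$ with probability $|\psi_j|^2$. For real $Q$, the partial fraction expansion of $zQ(z)^2/p(z)$ at $z=-1/t$ gives
$$\|u_Q\|^2\,w(t)=\sum_j\frac{s_jQ(s_j)^2}{p'(s_j)(1+ts_j)}=\frac{[t^{m-1}Q(-1/t)]^2}{\prod_j(1+ts_j)}.$$
Choose $Q$ with $t^{m-1}Q(-1/t)=R(t)$. ∎

For example, take $\sigma=\mathrm{diag}(5,6,7,8)/26$ and $Q=1$. The channel maps $\frac12(|1\rangle+\sqrt3|3\rangle)$ to $\frac12(\sqrt3|2\rangle+|4\rangle)$. At $b=1-\ln s_{\min}$, the quantity (1.2) *decreases*, from
$$\tfrac14+\tfrac34(1+\ln\tfrac75)^2=1.5896\ldots\qquad\text{to}\qquad\tfrac34(1+\ln\tfrac65)^2+\tfrac14(1+\ln\tfrac85)^2=1.5886\ldots$$
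So covariance cannot be dropped from Theorem 1.

With many levels, $\mathsf T$ can be concentrated at the scale $A(\sigma)^2$. The following lemma is proved in Appendix A.3.

**Lemma 5.** *For each $\epsilon>0$ there are constants $L,c>0$ with the following property. Whenever $A(\sigma)\ge L/\sqrt{s_{\min}}$, some $\sigma$-preserving transition between pure states has $\Delta S>0$ and*
$$\mathbb E[X^2e^{|X|}]<\epsilon,\qquad X=\ln\frac{\mathsf T}{cA(\sigma)^2}.$$

Let $b_n^*(\sigma)$ be the infimum of all $b_0$ such that $\Delta M_n(b)\ge0$ for every $b\ge b_0$ and every $\sigma$-preserving transition.

**Theorem 3.** *There are absolute constants $L,c_0,c_1$ such that the following hold for all $n\ge2$.*

*(i) There is $\epsilon_n>0$ such that, if $\sigma$ has four distinct eigenvalues in $[s_{\min},(1+\epsilon_n)s_{\min}]$, then some $\sigma$-preserving transition has $\Delta M_n(n-1-\ln s_{\min})<0$.*

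*(ii) If $A(\sigma)\ge L/\sqrt{s_{\min}}$, then $b_n^*(\sigma)\ge n+2\ln A(\sigma)-c_0$.*

*(iii) For $d\ge5$ and $0<s<1/d$, the supremum over all $d$-dimensional $\sigma$ with $s_{\min}=s$ satisfies*
$$n+\ln\frac{d^2}s-c_1\;\le\;\sup_\sigma b_n^*(\sigma)\;\le\;n+\ln\frac{d^2}s+4 .$$

*Proof.* (i) Apply Lemma 4 with $m=2$ and $R(t)=t$. As the four eigenvalues merge, the density of $V=s_{\min}\mathsf T$ tends to $3v^2/(1+v)^4$, and the convergence is dominated. In the limit,
$$\mathbb EV^{-\theta}=\tfrac12(1-\theta)(2-\theta)\frac{\pi\theta}{\sin\pi\theta}.$$
By (3.2) and (3.5), with $\xi=b+\ln s_{\min}$,
$$\frac{\Delta M_n(b)}{\Delta S}\to\frac n2\,\xi^{n-3}\big[2\xi^2-3(n-1)\xi+(n-1)(n-2)\big].\tag{3.10}$$
At $\xi=n-1$ this equals $-\frac n2(n-1)^{n-2}<0$.

(ii) Use Lemma 5 with $\epsilon=1$, and put $b=\zeta+\ln(cA(\sigma)^2)$. Then $\Delta M_n(b)=\Delta S\,\mathbb E\varphi_n(\zeta-X)$. It suffices to make this negative with some $\zeta\ge n-1-\pi$.

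For $n=2$, take $\zeta=-2$ and use $|\mathbb EX|<1$.

For $n\ge3$, choose $\zeta$ so that $\zeta+i\pi=\ell e^{i\vartheta}$ with $\vartheta=\pi/(n-1)$. Then $\ell=\pi/\sin\vartheta\ge n-1$ and $\zeta\ge\ell-\pi$. Moreover $\varphi_n(\zeta)=-\ell^{n-1}$, and for $1\le k\le n$,
$$|\varphi_n^{(k)}(\zeta)|=\frac{n!}{(n-k)!}\,\ell^{n-k-1}\frac{|\sin(k-1)\vartheta|}{\sin\vartheta}\le\frac32(k-1)\,\ell^{n-1}.$$
Since $\sum_{k\ge2}(k-1)|X|^k/k!\le\frac12X^2e^{|X|}$, Taylor's formula gives
$$\varphi_n(\zeta-X)\le\ell^{n-1}\big(-1+\tfrac34X^2e^{|X|}\big).$$
The right-hand side has negative mean.

(iii) The upper bound is (1.4). For the lower bound, place $d-1$ distinct eigenvalues at and just above $s$, and give the remaining weight to the last one. Then $A(\sigma)\ge d/(2\sqrt s)$. If $d\ge2L$, apply (ii). If $d<2L$, apply (i), noting that $\ln d$ is then bounded by an absolute constant. ∎

The lower bound does not depend on fine tuning. For every $\sigma$ with $A(\sigma)\ge\max(L,\sqrt d)/\sqrt{s_{\min}}$, Theorems 2 and 3(ii) give $b_n^*(\sigma)=n+2\ln A(\sigma)+O(1)$. For a non-degenerate Hamiltonian at sufficiently high temperature, the threshold is thus $n+3\ln d+O(1)$, against $n-1+\ln d$ at infinite temperature.

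## 4 Applications

### 4.1 Entropy production and the Clausius inequality

Put $\Delta C=C(\rho\|\sigma)-C(\rho'\|\sigma')$. Rearranging $\Delta M_2(b)\ge0$ gives
$$\Delta S\ge\frac{\Delta C}{2b-S(\rho\|\sigma)-S(\rho'\|\sigma')}.\tag{4.1}$$
Let $\sigma=\sigma'=\gamma_\beta$ be a Gibbs state with free energy $F$ and largest energy $E_{\max}$. By Theorem 1, (4.1) holds under thermal operations for all coherent states, with
$$b=1+\beta(E_{\max}-F).$$
This is exactly the constant of [1, 2]. Under general Gibbs-preserving channels it holds after adding $\ln(5d^2)$ to $b$. By Theorem 3, the term $2\ln d$ cannot be avoided.

Complete thermalization is covariant. Hence, for every $\rho$,
$$S(\gamma_\beta)-S(\rho)\ge\beta\big[\langle H\rangle_{\gamma_\beta}-\langle H\rangle_\rho\big]+\frac{C(\rho\|\gamma_\beta)}{2+2\beta(E_{\max}-F)}.$$
This is the corrected Clausius inequality of [1], without the commutation hypothesis. This special case also follows by applying the commuting result to the distributions of [8].

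### 4.2 The third-order inequality

Evaluate all moments at a common shift $b$, and assume $\Delta S>0$. Using $\Delta M_3(b+1)=\Delta M_3(b)+3\Delta M_2(b)+3\Delta S$, the extremal third-order inequality of [1] reads
$$\Delta M_3\ge\frac34\frac{(\Delta M_2)^2}{\Delta S}-3\,\Delta S\qquad\text{(commuting states)}.$$
For arbitrary transitions, (3.5) gives the identity
$$\Delta M_3=\frac34\frac{(\Delta M_2)^2}{\Delta S}+\big[3\,\mathrm{Var}(\ln\mathsf T)-\pi^2\big]\Delta S.$$
So the inequality holds for all states and channels once $3$ is replaced by $\pi^2$. That much is data processing for an operator convex function [5]. Lemma 5 shows in addition that $\pi^2$ is optimal, even for pure states and $\sigma'=\sigma$. The four-level limit (3.10) already requires $15/4$.

## 5 Summary and outlook

**The role of covariance.** The moments of the relative modular Hamiltonian remain resource monotones for non-commuting states. Under covariant channels the extra shift is zero at second order and at most $4$ at every order. Under general $\sigma$-preserving channels it is $2\ln d+O(1)$ in the worst case.

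**Open questions.** We have not determined the additive constant in Theorem 3(iii), nor whether (1.3) suffices exactly for covariant channels when $n\ge3$. For channels with an unrestricted output system, the optimal shift in terms of the input alone lies between $n+\ln(d^2/s_{\min})$ and $n+\ln(d^3/s_{\min})$, up to additive constants.

## A Details of the scalar estimates

### A.1 Proof of Lemma 2

The hypothesis says $\mathbb P(\ln(\mathsf T/\Lambda)>y)\le e^{-y}$. Hence $\mathbb E\ln\mathsf T\le1+\ln\Lambda$, which settles $n=2$.

Let $n\ge3$, $N=(n+1)^{n-1}$ and $\Xi=b-\ln\mathsf T$. Then $\mathbb P(\Xi<z)\le e^{z-n-2}$. Writing $z+i\pi=\ell e^{i\vartheta}$, we have $\varphi_n(z)=\ell^{n-1}\sin n\vartheta/\sin\vartheta$. We use three bounds.

- For $z\ge n+1$ we have $\vartheta<\pi/(n+1)$. So $\sin n\vartheta\ge\sin\vartheta$ and $\varphi_n(z)\ge N$.
- For $z\ge0$ we have $\varphi_n(z)\ge-N$. Indeed, $|\varphi_n(0)|\le\pi^{n-1}\le N$. The critical points are at $\vartheta=k\pi/(n-1)$, and there $|\varphi_n|=\ell^{n-1}$ with $\ell\le\pi/\sin\frac\pi{n-1}\le n+1$. The last inequality follows from $\sin x\ge x-x^3/6$.
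- For $z<0$ we have $|\varphi_n(z)|\le n(|z|+\pi)^{n-1}$.

By the tail bound, the region $\Xi<0$ contributes in absolute value at most
$$e^{-n-2}\int_0^\infty n(x+\pi)^{n-1}e^{-x}dx\le e^{\pi-n-2}\,n!\le e^{\pi-5}N.$$
Since $\mathbb P(\Xi<n+1)\le e^{-1}$, we obtain $\mathbb E\varphi_n(\Xi)\ge N(1-2e^{-1}-e^{\pi-5})>0$. ∎

### A.2 Proof of Lemma 3

Assume $D\ne0$, and first take $\chi=1$. Put $a_k=\sqrt{\lambda_k}$ and
$$f(y)=y^{-2}D(y^{-2})=\sum_k\frac{c_k}{1+a_k^2y^2}.$$
Let the sequence $(\alpha_l)$ list each $a_k$ twice. The Takenaka–Malmquist functions
$$e_l(y)=\frac{\sqrt{\alpha_l/\pi}}{1-i\alpha_ly}\prod_{l'<l}\frac{1+i\alpha_{l'}y}{1-i\alpha_{l'}y}$$
are orthonormal in $L^2(\mathbb R)$, as one sees by closing the contour in the upper half-plane. They span the rational functions with denominator $\prod_l(1-i\alpha_ly)$ that vanish at infinity.

The function $f\prod_k\frac{1+ia_ky}{1-ia_ky}$ lies in this span and has modulus $|f|$ on $\mathbb R$. Since $\sum_l|e_l|^2\le2B/\pi$ and $f$ is even, the Cauchy–Schwarz inequality gives
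$$\mu\equiv\sup|f|^2\le\frac{4B}\pi\int_0^\infty|f|^2dy.$$
Let $\Phi(y)=\int_0^y|f|^2$, so that $\Phi(y)\le\mu y$. Then
$$\int_0^\infty|D|^2dt=\int_0^\infty2y\,\Phi'(y)\,dy\ge\frac{\Phi(\infty)^2}\mu\ge\frac{\pi^2\mu}{16B^2}.$$
On the other hand $|D(t)|^2\le\mu/t^2$, so $\int_v^\infty|D|^2\le\mu/v$. This proves the case $\chi=1$.

For general $\chi$, we may assume that $q=16B^2/(\pi^2v)<1$. Then
$$\int_v^\infty\chi|D|^2\le\chi(v)\int_v^\infty|D|^2\le\frac q{1-q}\,\chi(v)\int_0^v|D|^2\le\frac q{1-q}\int_0^v\chi|D|^2,$$
which rearranges to the claim. ∎

### A.3 Proof of Lemma 5

Let $a_1>a_2>\cdots$ be the numbers $s_j^{-1/2}$, and put $A=A(\sigma)$ and $\eta=a_1/A$. Fix an integer $J\ge2$, let $G=4J$, and suppose that $\eta\le1/(3G)$. There are then at least $3G$ numbers $a_j$.

Discard fewer than $2G$ of the smallest, so that $2m=2kG$ remain for some integer $k\ge1$. Deal these cyclically into $G$ groups of size $2k$. The group sums $A_g$ differ from one another by at most $a_1$, so $|A_g-A/G|\le3a_1$.

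For each group let $\Theta_g(t)=\sum_{j\in g}\arctan(a_j/\sqrt t)$. This is the argument of $\prod_{j\in g}(\sqrt t+ia_j)$. The imaginary part of that product is $\sqrt t\,R_g(t)$, with $R_g$ a real polynomial of degree $k-1$. Hence
$$\sin^2\Theta_g=\frac{tR_g(t)^2}{\prod_{j\in g}(t+a_j^2)}.$$
The polynomial $R=t^{3J}\prod_gR_g$ has degree $m-J$. Lemma 4 therefore provides a transition with
$$w(t)\propto t^{2J}\prod_g\sin^2\Theta_g(t).$$

Change variables to $z=A/(G\sqrt t)$. The density of $z$ is proportional to
$$z^{-4J-3}\prod_g\sin^2\Theta_g\;\le\;z^{-4J-3}\min(1,2z)^{8J},\tag{A.1}$$
because $\Theta_g\le A_g/\sqrt t\le2z$. At fixed $z$ we have $|A_g/\sqrt t-z|\le3G\eta z$ and $a_j/\sqrt t\le G\eta z$. So $\Theta_g\to z$ as $\eta\to0$, uniformly in $\sigma$. The limiting density is proportional to
$$z^{-3}\big(\sin^2z/z\big)^{4J}.\tag{A.2}$$

The function $\sin^2z/z$ has a unique global maximum $z_0$ on $(0,\infty)$. Indeed, its only critical point in $(0,\pi)$ solves $2z\cot z=1$. Its value at $\pi/2$ is $2/\pi$, while beyond $\pi$ it is at most $1/\pi$.

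Set $c=(Gz_0)^{-2}$, so that $X=2\ln(z_0/z)$. The function $X^2e^{|X|}$ is $O(z^3+z^{-3})$, and is therefore integrable against the majorant in (A.1). It vanishes at $z_0$, so by Laplace's method its mean under (A.2) tends to zero as $J\to\infty$.

Fix $J$ so that this mean is less than $\epsilon/2$. By dominated convergence, $\mathbb E[X^2e^{|X|}]<\epsilon$ whenever $\eta\le1/L$, for some $L$ depending only on $\epsilon$. ∎
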